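\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{conjecture}[teo]{Conjecture}
\def\qedblack{\hfill $\blacksquare$}

\title{Sharp Bounds for Colouring Oriented Kneser Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{dichromatic number} of a graph is the least number of colours with which, however the edges are oriented, the vertices can be coloured without a monochromatic directed cycle. For the Kneser graph $KG(n,k)$, Harutyunyan and Puig i Surroca determined it up to a factor of $16$. We prove that it is exactly $n-2k+1$ whenever $C\ln n\leq k\leq\frac n2$, where $C$ is an absolute constant. This range is best possible up to the value of $C$. We also prove that the dichromatic number is $n-\Theta(kn^{1/k})$ for all $2\leq k\leq\frac n2$. Lastly, we show that the list dichromatic number of $KG(n,k)$ is $\Theta(n\ln\frac nk)$ for $2\leq k\leq(\frac12-\varepsilon)n$. This was previously known for $k\leq n^{\frac12-\varepsilon}$.
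\end{abstract}

\begin{center}
\small{\textbf{Mathematics Subject Classification:} 05C15, 05C20, 05D40}

\small{\textbf{Keywords:} dichromatic number, list dichromatic number, Kneser graphs, Borsuk--Ulam theorem}
\end{center}

\section{Introduction}

All graphs in this paper are finite and simple. A set of vertices of a digraph is \emph{acyclic} if it contains no directed cycle, and a colouring of a digraph is \emph{proper} if all its colour classes are acyclic. Following Neumann-Lara \cite{NL}, the \emph{dichromatic number} $\vec\chi(D)$ is the least number of colours in a proper colouring of the digraph $D$. For a graph $G$, we write $\vec\chi(G)$ for the largest value of $\vec\chi(D)$ among the orientations $D$ of $G$. Independent sets are acyclic, so $\vec\chi(G)\leq\chi(G)$. A weak converse was proposed by Erd\H os and Neumann-Lara.

\begin{conjecture}\emph{\cite{Erdos}} Every class of graphs with bounded dichromatic number has bounded chromatic number.
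\end{conjecture}

The fractional version is a theorem of Mohar and Wu \cite{MW}. Kneser graphs are therefore a natural test case, since their chromatic number can be large while their fractional chromatic number stays close to $2$. Mohar and Wu verified the conjecture for them. Harutyunyan and Puig i Surroca \cite{HP} then showed that the ratio between the chromatic and the dichromatic number of $KG(n,k)$ is bounded for $k\geq2$. Our main result is that the two numbers differ by exactly one, provided that $k$ is at least a constant multiple of $\ln n$. This fails for smaller $k$, and there we find the order of magnitude of $n-\vec\chi(KG(n,k))$.

The \emph{list dichromatic number} $\vec\chi_\ell(D)$, studied in \cite{BHL}, is the least $\ell$ such that, whenever each vertex is given a list of $\ell$ colours, $D$ has a proper colouring from these lists. Again $\vec\chi_\ell(G)$ denotes the maximum over all orientations of $G$. It is at most the list chromatic number $\chi_\ell(G)$. For $2\leq k\leq n^{\frac12-\varepsilon}$, the order of $\chi_\ell(KG(n,k))$ was found by Bulankina and Kupavskii \cite{BK}, and that of $\vec\chi_\ell(KG(n,k))$ in \cite{HP}, where the extension to $k\leq n^{1-\varepsilon}$ was left open. Koshelev \cite{Kos} has recently extended the undirected result to $k\leq(\frac12-\varepsilon)n$. We obtain the directed result in this whole range.

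Section~\ref{sec:dic} deals with the dichromatic number, first with its exact value and then with small $k$. Section~\ref{sec:list} deals with lists.

\section{The dichromatic number of Kneser graphs}\label{sec:dic}

A \emph{$j$-set} is a subset of $[n]=\{1,\dots,n\}$ with $j$ elements. The vertices of the \emph{Kneser graph} $KG(n,k)$ are the $k$-sets, and its edges are the disjoint pairs. Lov\'asz \cite{Lov} proved that $\chi(KG(n,k))=n-2k+2$ for $n\geq2k$. The following lower bounds are known for the dichromatic number.

\begin{teo}\emph{\cite{MW}} If $1\leq k\leq\frac n2$, then $\vec\chi(KG(n,k))\geq\left\lfloor\frac{n-2k+2}{8\log_2(n/k)}\right\rfloor$.
\end{teo}

\begin{teo}\emph{\cite{HP}} If $n$ is large enough and $2\leq k\leq\frac n2$, then $\vec\chi(KG(n,k))\geq\left\lfloor\frac{n-2k+2}{16}\right\rfloor$.
\end{teo}

More can be extracted from the work of Kupavskii \cite{Kup} and of Alishahi and Hajiabolhassan \cite{AH} on random subgraphs of Kneser graphs. There, a monochromatic complete bipartite subgraph is found by giving each $(k+l)$-set the most frequent colour among its $k$-subsets. Combined with a random orientation, this yields $\vec\chi(KG(n,k))\geq n-O(k(n\ln n)^{1/k})$, as we recall in Section~\ref{sec:small}. It even yields $n-2k-O(1)$ when $k$ is at least a fixed power of $n$. However, the method passes through $KG(n,k+l)$ with $l\geq1$, so it cannot give more than $n-2k$. We prove the following.

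\begin{teo}\label{thm:main} There is a constant $\varepsilon>0$ such that, for all positive integers $n,k$ with $2k\leq n\leq e^{\varepsilon k}$,
\[\vec\chi(KG(n,k))=n-2k+1.\]
On the other hand, $\vec\chi(KG(n,k))\leq n-2k$ whenever $n\geq3^k+3k$.
\end{teo}

\begin{teo}\label{thm:small} There are constants $c_1,c_2>0$ such that, for all $2\leq k\leq\frac n2$,
\[n-c_2kn^{1/k}\leq\vec\chi(KG(n,k))\leq n-c_1kn^{1/k}.\]
\end{teo}

Together these theorems show that $\vec\chi\geq\chi-O(\sqrt\chi)$ for all Kneser graphs with $k\geq2$, and that this error term is attained for $k=2$. We do not know the exact value of $n$, between $e^{\varepsilon k}$ and $3^k+3k$, at which the formula of Theorem~\ref{thm:main} stops being valid.

The upper bounds are simple. The partial colouring used in (iii) is due to Kiselev and Kupavskii \cite{KK}.

\begin{lemma}\label{lem:upper} Let $n\geq2k$. Then $\vec\chi(KG(n,k))$ is at most
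\begin{enumerate}[(i)]
\item $n-2k+1$;
\item $n-m$, for every positive integer $m$ with $\binom mk\leq n-m$;
\item $n-2k$, if $n\geq3^k+3k$.
\end{enumerate}
\end{lemma}
\begin{proof} Colouring by the largest element splits the $k$-sets not contained in $[m]$ into $n-m$ independent classes. For (i), take $m=2k$. The remaining vertices induce a matching, so one more colour suffices. For (ii), add each remaining vertex to a different class. Every class then induces a forest.

For (iii), take $m=3k$ and split $[3k]$ into $k$ triples. The $k$-sets with at least two elements in a given triple form an independent set. So $k$ more colours leave only the $3^k$ transversals uncoloured, and we distribute these as in (ii).
\end{proof}

We outline the proof of the lower bound in Theorem~\ref{thm:main}. From a proper colouring with $n-2k$ colours we build an odd map from the $(n-1)$-sphere to $\mathbb R^{n-2k}$. By the Borsuk--Ulam theorem its zero set is topologically large. This general scheme is that of Sarkaria's inequality (see \cite[Section 5.8]{Mat}). The main work is to choose the map so that the only significant part of the zero set comes from edges of $KG(n,k)$ around which the colouring has a rigid form. A local analysis of these edges then produces a monochromatic directed hexagon.

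\subsection{The orientation}

We write $\overline A=[n]\setminus A$, $A+b=A\cup\{b\}$ and $A-a=A\setminus\{a\}$. The \emph{distance} $d(A,B)$ between two sets is the size of their symmetric difference, and $d(A,\mathcal F)$ is the least distance from $A$ to a member of $\mathcal F$ (infinite if $\mathcal F=\emptyset$).

The following constants are in force until the end of Section~\ref{sec:proof}. Let $\eta=10^{-3}$ and let $L$ be a sufficiently large integer. For an integer $t$, put
\[r=10^4Lt,\qquad m=20r,\qquad h=4m+3,\qquad\theta=\frac1{10h},\qquad\delta=\frac\eta{2h}.\]
Since $1/\theta$ is linear in $t$, we can fix $t$ so that $e(t+1)2^{-t}\leq\theta/2$. Finally, let $\varepsilon>0$ be sufficiently small in terms of all these constants, and let $2k<n\leq e^{\varepsilon k}$. Note that this forces $k$ to be as large as we wish.

A uniformly random orientation of $K_{a,b}$ satisfies
\begin{equation}\label{eq:acyclic}
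\mathbb P(K_{a,b}\text{ is acyclic})\leq a!\left((a+1)2^{-a}\right)^b.
\end{equation}
Indeed, in an acyclic orientation the first side can be ordered so that the in-neighbourhood of each vertex of the second side is an initial segment.

Given disjoint $k$-sets $S,T$ and $b\notin S\cup T$, the \emph{hexagons of $(S,T,b)$} are the $k^2$ cycles
\[S,\quad T,\quad S-a+b,\quad T-a'+a,\quad S-a+a',\quad T-a'+b\qquad(a\in S,\ a'\in T).\]

\begin{lemma}\label{lem:orientation} There is an orientation of $KG(n,k)$ in which each of the following subgraphs has a directed cycle:
\begin{enumerate}
\item[(O1)] every $K_{k^2,k^2}$;
\item[(O2)] every $K_{s,s}$ with $s=\lceil\delta k\rceil$ in which each side consists of subsets of a $(k+2)$-set;
\item[(O3)] every $K_{t,s}$ with $s=\lceil\theta k^2\rceil$ whose larger side consists of subsets of a $(k+2)$-set;
\item[(O4)] every $K_{2,s}$ with $s=\lceil(1-\eta)k\rceil$ whose larger side consists of subsets of a $(k+1)$-set and whose other two vertices are at distance at most $8$.
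\end{enumerate}
Moreover, in the same orientation,
\begin{enumerate}
\item[(O5)] every triple $(S,T,b)$ has at least $k^2/100$ hexagons that are directed cycles.
\end{enumerate}
\end{lemma}
\begin{proof} Orient the edges independently and uniformly at random. We have one bad event for each subgraph in (O1)--(O4) and one for each triple in (O5). Each of them depends on at most $k^4$ edges. By the asymmetric Local Lemma \cite{MR}, all bad events can be avoided if, for each of them, the probabilities of the events sharing an edge with it (itself included) add up to at most $\frac14$. So it suffices to show that, for each edge, the probabilities of the events depending on it add up to $e^{-\Omega(k)}$.

For (O1)--(O3) we can sum over all the subgraphs. By \eqref{eq:acyclic}, the three sums are at most
\[n^{2k^3}k^{O(k^2)}2^{-k^4},\qquad n^{2k+4}k^{O(k)}2^{-\delta^2k^2},\qquad n^{(t+2)k}\left(\frac e\theta(t+1)2^{-t}\right)^{\lceil\theta k^2\rceil}.\]
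Each is $e^{-\Omega(k^2)}$, since $n\leq e^{\varepsilon k}$. A given edge lies in at most $n^{O(1)}e^{k/100}$ of the subgraphs in (O4), and each of these is acyclic with probability at most $2(3/4)^{(1-\eta)k}$.

A given edge lies in hexagons of $n^{O(1)}$ triples. Fix a triple, and expose first the edge $ST$ and then the other hexagon edges at $S$ and $T$. By Chernoff's bound, with probability $1-e^{-\Omega(k)}$ at least $k/3$ of the edges at $S$, and at least $k/3$ of those at $T$, form a directed path with $ST$. In that case at least $k^2/9$ hexagons can still become directed. Each of them has three unexposed edges, which lie in no other hexagon of the triple. So they become directed independently with probability $\frac18$, and fewer than $k^2/100$ do so with probability $e^{-\Omega(k^2)}$.
\end{proof}

\subsection{Colourings with $n-2k$ colours}

Fix an orientation as in Lemma~\ref{lem:orientation}. Until the end of the proof of Theorem~\ref{thm:main}, we suppose for a contradiction that it has a proper colouring $c:\binom{[n]}k\to[q]$, where $q=n-2k\geq1$.

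For every $Lk$-set $B$, let $\kappa(B)$ be a most frequent colour among the $k$-subsets of $B$. A $k$-set $S$ is a \emph{stray} if $c(S)=\kappa(B)$ for some $Lk$-set $B$ disjoint from $S$. Let $\mathcal E$ be the family of strays.

\begin{lemma}\label{lem:strays} $|\mathcal E|\leq e^{9k/L}$.
\end{lemma}
\begin{proof} Let $P$ contain each element of $[n]$ independently with probability $4/L$. Say that $P$ \emph{detects} a $k$-set $S$ if $P\cap S=\emptyset$ and at least $k^2$ subsets of $P$ have colour $c(S)$. By (O1), $P$ detects at most $nk^2$ sets.

Let $S$ be a stray, with witness $B$. With probability at least $\frac12$ we have $|P\cap B|\geq2k$. Conditionally on this, the expected proportion of $k$-subsets of $P\cap B$ with colour $c(S)$ is the same as in $B$, hence at least $\frac1n$. So this proportion is at least $\frac1{2n}$ with conditional probability at least $\frac1{2n}$, and then there are at least $\frac1{2n}\binom{2k}k\geq k^2$ such subsets. Independently of $P\cap B$, we have $P\cap S=\emptyset$ with probability $(1-4/L)^k\geq e^{-8k/L}$. Thus $S$ is detected with probability at least $\frac1{4n}e^{-8k/L}$. It follows that $|\mathcal E|\leq4n^2k^2e^{8k/L}\leq e^{9k/L}$.
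\end{proof}

We use the following terminology for a set $A\subseteq[n]$.
\begin{itemize}
\item $C(A)$ is the set of colours of the non-stray $k$-subsets of $A$. We call $A$ \emph{rich} if $|C(A)|\geq3Lk$.
\item A colour $i$ is \emph{heavy} in $A$ if some subset of $A$ of size at most $k+2$ contains at least $\delta k$ non-stray $k$-sets of colour $i$. The set of these colours is $H(A)$.
\item A colour $i$ is \emph{dominant} in $A$ if some $(k+2)$-subset of $A$ contains at least $\theta k^2$ sets of colour $i$.
\item $J(A)=C(A)$ if $A$ is rich, and $J(A)=H(A)$ otherwise.
\item A $(k+1)$-set $A$ is \emph{pure}, of colour $p(A)$, if all but at most $\eta k$ of its $k$-subsets have colour $p(A)$.
\end{itemize}
The sets $H(A)\subseteq J(A)\subseteq C(A)$ all increase with $A$. We have $J(A)=\emptyset$ if $|A|\leq k$, and $J(A)=H(A)$ if $|A|=k+1$. If $A$ is pure and contains no stray, then $p(A)\in H(A)$.

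\begin{lemma}\label{lem:basic} The following statements hold.
\begin{enumerate}[(a)]
\item Disjoint sets have no common heavy colour, and disjoint pure sets have different colours.
\item If $|B|\geq1.005k$, then some $(k+2)$-subset of $B$ contains no stray.
\item If $|B|=Lk$, then $\kappa(B)\in J(B)$ and $\kappa(B)\notin C(\overline B)$.
\item If a $(k+2)$-set is not rich, contains no stray and has at most $2h$ heavy colours, then one of its heavy colours is dominant in it.
\end{enumerate}
\end{lemma}
\begin{proof} Part (a) follows from (O2).

In (b), the number of $k$-subsets of $B$ is at least $2^{k/200}>k^2|\mathcal E|$. So strays form a proportion less than $k^{-2}$ of them, and a random $(k+2)$-subset of $B$ contains fewer than one stray on average.

In (c), the second assertion is the definition of a stray. The colour $\kappa(B)$ occurs at least $L^k/n>|\mathcal E|$ times in $B$, so it belongs to $C(B)$. If $B$ is not rich, the non-stray sets of colour $\kappa(B)$ form a proportion at least $\frac{1-k^{-2}}{3Lk}-k^{-2}\geq\frac1{4Lk}$ of the $k$-subsets of $B$. By averaging, some $(k+2)$-subset contains at least $\frac k{8L}\geq\delta k$ of them.

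In (d), there are more than $k^2/2$ subsets of size $k$, and at most $3L\delta k^2\leq k^2/10$ of them have a colour that is not heavy. So some heavy colour occurs at least $\frac{k^2}{5h}\geq\theta k^2$ times.
\end{proof}

When $q$ is large, a $(k+1)$-set need not have any heavy colour. We deal with this through a dichotomy. A set $A$ of size $k$ or $k+1$ is \emph{wild} if it is contained in a set $M$ such that
\begin{enumerate}
\item[(W1)] $|M|\leq2k$ and $M$ is rich, or
\item[(W2)] $|M|\leq k+m$ and at least $h$ colours of $C(M)$ are not dominant in $\overline M$.
\end{enumerate}
For each wild $A$ we fix one such set $M(A)$ and one of the two types. For type (W1), let $I(A)=C(M(A))$. For type (W2), let $I(A)$ consist of exactly $h$ colours of $C(M(A))$ that are not dominant in $\overline{M(A)}$. Note that every $k$-subset of a wild set is wild.

A $(k+1)$-set is \emph{scattered} if it is neither wild nor pure, contains no stray, and has at most one heavy colour. Let $\mathcal S$ be the family of scattered sets. Join two scattered sets if their distance is at most $40$, and call the components of the resulting graph \emph{clusters}.

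\begin{lemma}\label{lem:clusters} Every cluster has fewer than $r$ members.
\end{lemma}
\begin{proof} Otherwise, let $A_1,\dots,A_r$ induce a connected subgraph of a cluster, and let $M$ be their union. Then $|M|\leq k+1+20(r-1)\leq k+m$. As $A_1$ is not wild, $|C(M)|<3Lk$, and fewer than $h$ colours of $C(M)$ fail to be dominant in $\overline M$.

Each $A_j$ has more than $\eta k$ subsets of size $k$ whose colour is not heavy in $A_j$. At most $h\delta k=\eta k/2$ of them have a colour that is not dominant in $\overline M$. Two of the sets $A_j$ share at most one $k$-subset. Hence $M$ contains at least $r\eta k/2-r^2\geq3Ltk$ non-stray $k$-sets whose colour is dominant in $\overline M$. Some $t$ of them have the same colour, which contradicts (O3).
\end{proof}

\subsection{The topological argument}

We work on the sphere $\Sigma=\{x\in\mathbb R^n\mid\|x\|_1=1\}$. For disjoint sets $A,B$, not both empty, the \emph{cell} $(A,B)$ consists of the points of $\Sigma$ that are positive exactly on $A$ and negative exactly on $B$. Its \emph{size} is $|A|+|B|$, and it is an open simplex of dimension $|A|+|B|-1$. Its \emph{faces} are the cells $(A',B')$ with $A'\subseteq A$ and $B'\subseteq B$, and \emph{chains} of cells refer to this order. A \emph{complex} is a closed union of cells that is symmetric under $x\mapsto-x$. The cells of size at most $j$ form a complex $\Sigma_j$.

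The \emph{genus} $\gamma(Z)$ of a closed symmetric set $Z\subseteq\Sigma$ is the least $g$ for which there is an odd continuous map $Z\to\mathbb R^g\setminus\{0\}$, with $\gamma(\emptyset)=0$. It is monotone under inclusion, and the Borsuk--Ulam theorem \cite{Mat} says that $\gamma(\Sigma)=n$.

We also need the parametric transversality theorem \cite{GP}, in the following form. Let $Q$ be a smooth manifold, $\Lambda$ an open subset of a Euclidean space and $F:Q\times\Lambda\to\mathbb R^s$ a smooth submersion. Then, for almost every $\lambda\in\Lambda$, the zero set of $F(\cdot,\lambda)$ is empty or a submanifold of $Q$ of codimension $s$. The next lemma collects some standard facts.

\begin{lemma}\label{lem:genus} Let $Y,Z\subseteq\Sigma$ be closed and symmetric, with $\gamma(Y)\leq g$.
\begin{enumerate}[(a)]
\item If an odd continuous map $\Phi:Z\to\mathbb R^s$ has all its zeros in $Y$, then $\gamma(Z)\leq g+s$.
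\item If $Z\setminus Y$ is covered by finitely many smooth submanifolds of $\mathbb R^n\setminus\{0\}$ of dimension less than $g$, then $\gamma(Z)\leq g$. In particular, $\gamma(Y\cup\Sigma_g)\leq g$.
\item Let $Y\subseteq Z$ be complexes. Suppose that the cells in $Z\setminus Y$ are given vectors $\psi(A,B)=-\psi(B,A)\in\mathbb R^s$, and that the vectors along a chain never have $0$ in their convex hull. Then $\gamma(Z)\leq g+s$.
\end{enumerate}
\end{lemma}
\begin{proof} Approximating a map $Y\to\mathbb R^g\setminus\{0\}$ that witnesses $\gamma(Y)\leq g$ by polynomials, and taking odd parts, we get an odd polynomial map $G:\mathbb R^n\to\mathbb R^g$ with no zero in $Y$. For (a), use $(G,\Phi)$. For (b), use $x\mapsto G(x)+Wx$, where $W$ is a $g\times n$ matrix. This map has no zero in $Y$ if $W$ is small, and by transversality it has no zero on the submanifolds for almost every $W$. For (c), put $\psi=0$ on the cells of $Y$, send the barycentre of each cell to its vector, extend affinely over the barycentric subdivision of $Z$, and apply (a).
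\end{proof}

We first show that the cells close to strays or to scattered sets are negligible. Let $Y'(\alpha)$ be the closure of the union of the cells $(A,B)$ with
\[|A|,|B|\leq1.01k\quad\text{and}\quad\min\{d(A,\mathcal E),d(B,\mathcal E)\}\leq\alpha k.\]
Let $Y''(R)$ be the closure of the union of the cells $(A,B)$ with
\[|A|,|B|\leq k+1\quad\text{and}\quad\min\{d(A,\mathcal S),d(B,\mathcal S)\}\leq R.\]
We shall use the two complexes
\[Y_0=Y'(\tfrac1{100})\cup Y''(1)\quad\subseteq\quad Y_1=Y'(\tfrac1{30})\cup Y''(10).\]

\begin{lemma}\label{lem:negligible} $\gamma(Y_1\cup\Sigma_{2k-2})\leq2k-2$.
\end{lemma}
\begin{proof} By the Johnson--Lindenstrauss lemma \cite{JL}, any $\nu$ unit vectors can be replaced with vectors in dimension $O(\ln(\nu+2))$ so that no inner product changes by more than $0.1$. As $L$ is large, Lemma~\ref{lem:strays} therefore gives $s\leq k/200$ and vectors $u(E)\in\mathbb R^s$, for $E\in\mathcal E$, with
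\[\Big|\langle u(E),u(E')\rangle-\tfrac1k|E\cap E'|\Big|\leq0.1\qquad\text{for all }E,E'\in\mathcal E.\]
If $d(A,\mathcal E)\leq0.07k$, choose a stray $E_A$ nearest to $A$ and put $\phi(A)=u(E_A)$. Otherwise put $\phi(A)=0$.

Let $j=\lceil1.99k\rceil$, and give each cell $(A,B)$ in $Y'(\frac1{30})\setminus\Sigma_j$ the vector $\psi(A,B)=\phi(A)-\phi(B)$. Such a cell arises from one of the cells defining $Y'(\frac1{30})$ by deleting at most $0.03k$ elements. So $\phi(A)$ and $\phi(B)$ are not both zero.

Consider a chain of these cells, and among their first and second components consider only those on which $\phi\neq0$. Two first components $A,A'$ have $d(A,A')\leq0.03k$. Thus $d(E_A,E_{A'})\leq0.17k$ and $\langle\phi(A),\phi(A')\rangle\geq0.8$. The same holds for two second components. A first component $A$ and a second component $B$ are disjoint, so $|E_A\cap E_B|\leq0.14k$ and $\langle\phi(A),\phi(B)\rangle\leq0.24$. Now fix one such $A$ and one such $B$, and let $v=\phi(A)-\phi(B)$, omitting a term if there is no such component. Then $\langle v,\psi\rangle>0$ along the whole chain. By Lemma~\ref{lem:genus}(b) and (c), $\gamma(Y'(\frac1{30})\cup\Sigma_j)\leq j+s\leq2k-4$, and hence
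\[\gamma\left(Y'(\tfrac1{30})\cup\Sigma_{2k-4}\right)\leq2k-4.\]

Next, number the clusters. Put $\phi'(A)=(1,i)\in\mathbb R^2$ if $A$ is within distance $15$ of a member of the $i$-th cluster, and $\phi'(A)=0$ if there is no such $i$. This is well defined, because different clusters are at distance more than $40$. A cell $(A,B)$ in $Y''(10)\setminus\Sigma_{2k-4}$ arises from a defining cell by deleting at most $5$ elements, so $\phi'(A)$ and $\phi'(B)$ are not both zero.

Along a chain of such cells, all non-zero vectors $\phi'(A)$ coincide, since $15+5+15\leq40$. So do all non-zero vectors $\phi'(B)$. If both vectors exist, they are distinct, and hence linearly independent: we have $d(A,B)\geq2k-8$, while clusters have diameter at most $40r$ by Lemma~\ref{lem:clusters}. Thus Lemma~\ref{lem:genus}(c) applies to $\phi'(A)-\phi'(B)$ and gives $\gamma(Y_1\cup\Sigma_{2k-4})\leq2k-2$. We finish with Lemma~\ref{lem:genus}(b).
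\end{proof}

We now encode the colouring by an odd map. Each wild set will impose so many equations that the zeros it affects have small dimension.

\begin{lemma}\label{lem:zeros} There is an odd continuous map $\Phi:\Sigma\to\mathbb R^q$, of the form \eqref{eq:map} below, whose zero set is covered by $Y_0$, by finitely many smooth manifolds of dimension at most $2k-2$, and by the cells $(S,T)$ in which $S$ and $T$ are non-wild $k$-sets.
\end{lemma}
\begin{proof} For $y\in\mathbb R^n_{\geq0}$, let $\omega_A(y)=\max\{0,\ \min_{a\in A}y_a-\max_{a\notin A}y_a\}$. Let $x^+,x^-\in\mathbb R^n_{\geq0}$ be the positive and negative parts of $x$. With positive coefficients $\lambda_{i,A}$ and $\mu_{i,A}$, define
\begin{equation}\label{eq:map}
\Phi_i(x)=f_i(x^+)-f_i(x^-),\qquad f_i(y)=\sum_{A:\ i\in J(A)}\lambda_{i,A}\prod_{a\in A}y_a+\sum_{A\text{ wild}:\ i\in I(A)}\mu_{i,A}\,\omega_A(y).
\end{equation}

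Let $\tau$ be an open simplex of the barycentric subdivision of $\Sigma$, contained in the cell $(A,B)$. The signs of the coordinates, and the order of their absolute values, are constant on $\tau$. So each term of \eqref{eq:map} is a polynomial on $\tau$, and is either positive throughout $\tau$ or zero throughout $\tau$. Let $\mathcal A$ be the family of wild sets $A'$ with $\omega_{A'}(x^+)>0$ on $\tau$. Its members are subsets of $A$, and there is at most one of each size, so $|\mathcal A|\leq2$. Define $\mathcal B$ in the same way from $x^-$. If $\Phi$ has a zero in $\tau$, then $f(x^+)$ and $f(x^-)$ have the same support $J_\tau$, that is,
\begin{equation}\label{eq:support}
J_\tau=J(A)\cup\bigcup_{A'\in\mathcal A}I(A')=J(B)\cup\bigcup_{B'\in\mathcal B}I(B').
\end{equation}
For each $i\in J_\tau$, some coefficient occurs in $f_i(x^+)$ with a positive multiplier. It contributes neither to $f_i(x^-)$, as $A\cap B=\emptyset$, nor to any other coordinate of $\Phi$. Thus $(\Phi_i)_{i\in J_\tau}$ is a submersion as a function of $x\in\tau$ and the coefficients. By transversality we can fix the coefficients so that, for every $\tau$ containing a zero, the zeros in $\tau$ form a manifold $Z_\tau$ with
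\begin{equation}\label{eq:dim}
0\leq\dim Z_\tau\leq|A|+|B|-1-|J_\tau|.
\end{equation}

Fix such a $\tau$, and let $B^\circ=B\setminus\bigcup_{A'\in\mathcal A}M(A')$. The first expression in \eqref{eq:support} shows that $J_\tau\subseteq C(\overline{B^\circ})$, and the second that $J(B^\circ)\subseteq J_\tau$. By Lemma~\ref{lem:basic}(c), $B^\circ$ has no subset of size $Lk$. Hence $|B|<(L+2)k$, and by symmetry $|A|<(L+2)k$. Now \eqref{eq:dim} gives $|J_\tau|<3Lk$. Therefore neither $A$ nor $B$ is rich, and all members of $\mathcal A\cup\mathcal B$ have type (W2). In particular, $|B|\leq|B^\circ|+2m$.

By Lemma~\ref{lem:basic}(a) and \eqref{eq:support}, we have $H(B)\subseteq\bigcup_{A'\in\mathcal A}I(A')$. So $B$ has at most $2h$ heavy colours, and none of them is dominant in $B^\circ$. By Lemma~\ref{lem:basic}(d), every $(k+2)$-subset of $B^\circ$ contains a stray. By Lemma~\ref{lem:basic}(b), $|B|\leq1.005k+2m\leq1.01k$. The same conclusions hold with $A$ and $B$ interchanged.

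If $A$ or $B$ contains a stray, it follows that $\tau\subseteq Y_0$. Assume that neither does. Then $|B^\circ|\leq k+1$, so $|B|\leq k+1+2m$, and likewise $|A|\leq k+1+2m$. There are two cases.

\textbf{Case 1.} $\mathcal A\cup\mathcal B\neq\emptyset$.

Here $|J_\tau|\geq h=4m+3$, and \eqref{eq:dim} gives $\dim Z_\tau\leq2k-2$.

\textbf{Case 2.} $\mathcal A\cup\mathcal B=\emptyset$.

Here $|A|,|B|\leq k+1$ and $H(A)=H(B)=\emptyset$. The set $A$ is not wild, since otherwise it would belong to $\mathcal A$, and similarly $B$ is not wild. If one of them has size $k+1$, it is therefore scattered, and $\tau\subseteq Y_0$. Otherwise, either $|A|=|B|=k$ or $\dim\tau\leq2k-2$.
\end{proof}

Call a cell $(S,T)$ \emph{rigid} if $S$ and $T$ are non-wild $k$-sets and the $q$ elements outside $S\cup T$ can be labelled $b_1,\dots,b_q$ so that $S+b_i$ and $T+b_i$ are pure of colour $i$ for every $i$. This is modelled on the configuration that Chen \cite{Chen} found in optimal proper colourings of undirected Kneser graphs.

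\begin{lemma}\label{lem:rigid} The union of $Y_0$ and the closures of the rigid cells has genus at least $2k$.
\end{lemma}
\begin{proof} Let $(S,T)$ be a non-rigid cell outside $Y_0$ in which $S$ and $T$ are non-wild $k$-sets. We modify $\Phi$ so as to remove the zeros in this cell.

Let $X=\overline{S\cup T}$. For $b\in X$, the sets $S+b$ and $T+b$ are neither wild nor scattered, and contain no stray. So each of them has a heavy colour, and if it has only one, then it is pure of that colour. Suppose that for each colour $i$ there were $b,b'\in X$ with $H(S+b)=H(T+b')=\{i\}$. Then $b=b'$ by Lemma~\ref{lem:basic}(a), and $(S,T)$ would be rigid. So, interchanging $S$ and $T$ if necessary, we can fix a colour $i$ such that $H(T+b)\setminus\{i\}\neq\emptyset$ for every $b\in X$.

Write $z=\max_{b\in X}|x_b|$ and $\pi=\prod_{a\in S\cup T}|x_a|$. For a small $\xi\in(0,1)$, let $U$ be the set of points $x\in\Sigma$ that are positive on $S$, negative on $T$, and satisfy $z<\xi\pi$. This is an open neighbourhood of the cell. At its points, the $2k$ coordinates of largest absolute value are those in $S\cup T$, so the neighbourhoods of different cells are disjoint.

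No wild set contains $S$ or $T$, so the second sum in \eqref{eq:map} vanishes at $x^+$ and $x^-$ for $x\in U$. In the first sum, every non-zero term other than those of the sets $S+b$ and $T+b$ involves at least two coordinates in $X$. Thus, on $U$,
\[\Phi_j(x)=\sum_{b\in X:\ j\in H(S+b)}\lambda_{j,S+b}\,x_b^+\prod_{a\in S}|x_a|-\sum_{b\in X:\ j\in H(T+b)}\lambda_{j,T+b}\,x_b^-\prod_{a\in T}|x_a|+O(z^2),\]
with an implied constant depending only on $\Phi$. If $z=0$, then $\Phi(x)=0$. Otherwise take $b\in X$ with $|x_b|=z$. If $x_b>0$, choose $j\in H(S+b)$. By Lemma~\ref{lem:basic}(a), the second sum above vanishes, while the first is at least $\lambda_{j,S+b}\pi z$. So $\Phi_j(x)>0$ if $\xi$ is small enough. If $x_b<0$, choose $j\in H(T+b)\setminus\{i\}$, and in the same way $\Phi_j(x)<0$. In all cases, $\Phi(x)+\nu e_i\neq0$ for every $\nu>0$, where $e_i$ is the $i$-th unit vector.

We add to $\Phi$ the odd continuous map
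\[x\mapsto\big(\operatorname{dist}(x,\Sigma\setminus U)-\operatorname{dist}(-x,\Sigma\setminus U)\big)e_i.\]
This removes all zeros in $U\cup(-U)$ and changes nothing elsewhere. We do this for each antipodal pair of such cells. By Lemma~\ref{lem:zeros}, the remaining zeros lie in $Y_0$, in rigid cells, and in finitely many manifolds of dimension at most $2k-2$. If the present lemma were false, Lemma~\ref{lem:genus}(b) and (a) would give $\gamma(\Sigma)\leq2k-1+q=n-1$, contradicting the Borsuk--Ulam theorem.
\end{proof}

\subsection{The exact value}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}] The upper bounds are in Lemma~\ref{lem:upper}, and the lower bound is trivial for $n=2k$. It remains to derive a contradiction from the colouring $c$.

By Lemma~\ref{lem:rigid}, there is an inclusion-minimal symmetric family $\mathcal P$ of rigid cells such that the union $K$ of $Y_0$ and the closures of these cells has genus at least $2k$. Let $\Gamma$ be the subgraph of $KG(n,k)$ formed by the edges $ST$ with $(S,T)\in\mathcal P$. Call a $k$-set $S$ \emph{remote} if $d(S,\mathcal E)>k/40$ and $d(S,\mathcal S)>4$.

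\vspace{2mm}
\noindent\textbf{Claim 1.} Let $ST$ be an edge of $\Gamma$ with remote ends. For each $a\in S$ there is $b\notin S\cup T$ such that $S-a+b$ is a neighbour of $T$ in $\Gamma$.

\vspace{2mm}
\noindent\textit{Proof.} The cell $(S-a,T)$ is not in $Y_0$. Otherwise $S$ or $T$ would be within distance $0.02k+2$ of $\mathcal E$, or within distance $4$ of $\mathcal S$. So, if the claim fails, $(S,T)$ is the only cell of $K$ that has $(S-a,T)$ as a proper face. Collapsing this free face and its antipode gives an odd retraction of $K$ onto a subcomplex $K'$ that contains neither $(S,T)$ nor $(T,S)$. Hence $\gamma(K')\geq2k$. But the minimality of $\mathcal P$ and Lemma~\ref{lem:genus}(b) give $\gamma(K')\leq2k-1$. \qedblack

\vspace{2mm}
\noindent\textbf{Claim 2.} Let $ST$ be an edge of $\Gamma$ with remote ends. Then $T+a$ is pure for every $a\notin T$. There is a unique colour $j(T)$ such that $V_T=\{a\notin T\mid p(T+a)=j(T)\}$ has $k+1$ elements. The set $V_T$ is pure of colour $j(T)$, and its $k$-subsets are exactly the neighbours of $T$ in $\Gamma$.

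\vspace{2mm}
\noindent\textit{Proof.} Let $b_1,\dots,b_q$ be the labelling given by the rigidity of $(S,T)$. For $a\in S$, Claim~1 gives an index $i$ with $(S-a+b_i,T)\in\mathcal P$. This cell is rigid, and the sets $T+b_l$ with $l\neq i$ account for all colours except $i$. So $T+a$ is pure of colour $i$.

Put $V_i=\{a\notin T\mid p(T+a)=i\}$ and $S_i=S\cap V_i=V_i-b_i$. We have seen that $S-a+b_i$ is a neighbour of $T$ whenever $a\in S_i$. Also, by rigidity, every neighbour of $T$ omits exactly one element of each $V_i$. So it is enough to show that only one of the sets $S_i$ is non-empty, for then we can take $j(T)=i$ and $V_T=S+b_i$. We use the following consequence of (O4).
\begin{itemize}
\item[$(*)$] If $a\in V_i$, then two distinct $k$-sets of colour $i$ at distance at most $8$ cannot both be disjoint from $T+a$.
\end{itemize}

Suppose first that $|S_i|\leq k/100$ for all $i$. Then there are at least $k^2/3$ sets of the form $S-a-a'+b_i+b_l$ with $a\in S_i$, $a'\in S_l$ and $i\neq l$. None of them is a stray, and any two are at distance at most $8$. They lie in $S\cup\{b_i\mid S_i\neq\emptyset\}$, which has at most $2k$ elements. As $S$ is not wild, they use fewer than $3Lk$ colours. Each of them omits an element of every $V_g$, so by $(*)$ at most $|V_g|=|S_g|+1$ of them have colour $g$. Their number is thus at most $k+3Lk$, a contradiction.

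Hence $|S_i|>k/100$ for some $i$. Suppose that $a'\in S_l$ with $l\neq i$, and let $S'=S-a'+b_l$. Since $(S,T)$ and $(S',T)$ are rigid, both $S+b_i$ and $S'+b_i$ are pure of colour $i$. As $|S_i|>2\eta k$, there is $a\in S_i$ such that $S+b_i-a$ and $S'+b_i-a$ both have colour $i$. This contradicts $(*)$. \qedblack

\vspace{2mm}
\noindent\textbf{Claim 3.} If $(S^*,T^*)\in\mathcal P$ is not in $Y_1$, then the component of $\Gamma$ containing $S^*T^*$ is bipartite.

\vspace{2mm}
\noindent\textit{Proof.} Suppose that it is not. Every $k$-set at distance at most $4$ from $S^*$ or $T^*$ is remote. Whenever Claim~2 applies to a vertex, any two of its neighbours are at distance $2$. It follows, step by step, that Claim~2 applies to every vertex that can be reached from $T^*$ along at most three edges of $\Gamma$.

Let $T$ be $T^*$ or one of its neighbours. We show that at most one neighbour $S$ of $T$ has $j(S)\neq j(T)$. Let $S$ be such a neighbour, say with $j(T)=1$ and $j(S)=2$. With the labelling $b_1,\dots,b_q$ of $(S,T)$, we have $V_T=S+b_1$ and $V_S=T+b_2$. The other neighbours of $T$ are the sets $S^a=S-a+b_1$ with $a\in S$, and the other neighbours of $S$ are the sets $T^{a'}=T-a'+b_2$ with $a'\in T$. Since $T\subseteq V_{S^a}$ and $S\subseteq V_{T^{a'}}$,
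\[p(S^a+a')=j(S^a)\qquad\text{and}\qquad p(T^{a'}+a)=j(T^{a'}).\]
These two pure sets are disjoint, so their colours differ. For $l\geq3$, the set $T^{a'}+b_l$ is pure of colour $l$, by the rigidity of $(S,T^{a'})$, and it is disjoint from $S^a+a'$. Hence $j(S^a)\in\{1,2\}$, and symmetrically $j(T^{a'})\in\{1,2\}$. Thus $\{j(S^a),j(T^{a'})\}=\{1,2\}$ for all $a$ and $a'$. In particular, $j(S^a)$ does not depend on $a$.

Suppose that $j(S^a)=2$. By the rigidity of $(S^a,T)$ we have $p(S^a+b_2)=2$, so $V_{S^a}=V_S$ for all $a$. Likewise $V_{T^{a'}}=V_T$ for all $a'$. The component is then the complete bipartite graph between the $k$-subsets of $V_T$ and those of $V_S$, contrary to our assumption. So $j(S^a)=1=j(T)$ for all $a$, as required.

Since $V_T$ is pure, it follows that $T$ has a neighbour $S$ with $c(S)=j(S)=j(T)$. Applying this first to $T^*$ and then to the neighbour obtained, we find an edge $ST$ of $\Gamma$ and a colour $i$ with
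\[c(S)=c(T)=j(S)=j(T)=i.\]
Let $b$ be the element $b_i$ of this edge. The sets $S+b$, $T+b$, $T+a$ (for $a\in S$) and $S+a'$ (for $a'\in T$) are all pure of colour $i$. So at most $4\eta k^2<k^2/100$ hexagons of $(S,T,b)$ have a vertex of another colour. By (O5), there is a monochromatic directed hexagon, a contradiction. \qedblack

\vspace{2mm}
Choose a proper colouring $\sigma$, with values $\pm1$, of the bipartite components of $\Gamma$. Every cell of $K$ outside $Y_1\cup\Sigma_{2k-2}$ has the form $(S,T)$, $(S,T-a')$ or $(S-a,T)$, where $(S,T)\in\mathcal P$ is not in $Y_1$. By Claim~3, we can define
\[\psi(S,T)=\sigma(S)=-\sigma(T),\qquad\psi(S,T-a')=\sigma(S),\qquad\psi(S-a,T)=-\sigma(T).\]
This assignment is odd and constant along chains. Lemmas~\ref{lem:genus}(c) and~\ref{lem:negligible} now give $\gamma(K)\leq\gamma(K\cup Y_1\cup\Sigma_{2k-2})\leq2k-1$, contradicting the choice of $\mathcal P$.
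\end{proof}

\subsection{Small values of $k$}\label{sec:small}

The constants fixed above are no longer in use. From now on, $N=\binom nk$.

\begin{lemma}\label{lem:sparse} In a uniformly random orientation of $KG(n,k)$, with probability at least $1-2N^{-2}$, every acyclic set $I$ spans at most $3|I|\log_2N$ edges.
\end{lemma}
\begin{proof} An acyclic set can be ordered so that all its arcs point forwards. There are at most $N^j$ sequences of $j$ distinct vertices. If such a sequence spans more than $3j\log_2N$ edges, they all point forwards with probability less than $N^{-3j}$. Finally, $\sum_{j\geq1}N^{-2j}\leq2N^{-2}$.
\end{proof}

The first case of the next proof is the majority argument of \cite{AH,Kup}. In the second we remove the factor $(\ln n)^{1/k}$ by deleting star-like colours one at a time, as Kiselev and Kupavskii \cite{KK} did for random subgraphs.

\begin{proof}[Proof of Theorem~\ref{thm:small}] For the upper bound, let $m=\lfloor\frac ke(n/2)^{1/k}\rfloor$. If $m\geq2k$, then $m\leq\binom mk\leq(em/k)^k\leq n/2$. So Lemma~\ref{lem:upper}(i) and (ii) give
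\[n-\vec\chi(KG(n,k))\geq\max\{m,2k-1\}\geq\frac{m+1}2\geq\frac{kn^{1/k}}{4e}.\]
For the lower bound, we choose an orientation and consider a proper colouring of it with $q\leq n$ colours.

\textbf{Case 1.} $k\geq\ln\ln n$, or $n$ is bounded.

Take an orientation as in Lemma~\ref{lem:sparse}. Let $s=\lceil7k\log_2n\rceil$, so that no colour class contains $K_{s,s}$. Let $m=\lceil k(ns)^{1/k}\rceil$. Since $\binom mk\geq ns$, the most frequent colour in an $m$-set occurs there at least $s$ times. These colours therefore differ on disjoint $m$-sets. By Lov\'asz's theorem $q\geq n-2m$, which is trivial if $n<2m$. We have $m=O(k(n\ln n)^{1/k})$, and in the present case this is $O(kn^{1/k})$.

\textbf{Case 2.} $k<\ln\ln n$ and $n$ is large.

Let $m_0=\lceil k(500k^2n)^{1/k}\rceil$, which exceeds any fixed power of $\ln n$. For $m_0\leq m\leq n$, put
\[t_m=\left\lceil100k^2\ln\frac{en}m\right\rceil,\qquad u_m=\left\lceil\frac1{8k^2}\binom{m-1}{k-1}\right\rceil\geq\frac m{9k^2}.\]
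As $n!\geq(n/e)^n$, we have $\sum_mt_m\leq201k^2n$. Call a copy of $K_{t_m,u_m}$ \emph{special} if its side of size $u_m$ consists of sets that lie in one $m$-set and have a common element. Writing $t=t_m$ and $u=u_m$, we see from \eqref{eq:acyclic} that the expected number of acyclic special copies is at most
\[n^{kt+1}\left(\frac{en}m\right)^m(8ek^2)^u\left((t+1)2^{-t}\right)^u\leq e^{(0.01+0.09+0.02-0.6)tu}\leq n^{-2}.\]
So we can fix an orientation as in Lemma~\ref{lem:sparse} in which, for every $m$, all special copies have a directed cycle.

For $m=n,n-1,\dots,m_0$, we find an $m$-set $M$ and $n-m$ \emph{discarded} colours that together occur on at most $\sum_{j>m}t_j$ of the $k$-subsets of $M$. This will show that $q\geq n-m_0$, as required. We start with $M=[n]$.

Suppose that $M$ has been found, with $m>m_0$. Since $\binom mk\geq500k^2n$, at least half of the $k$-subsets of $M$ have a colour that is not discarded, and there are at most $m$ such colours. One of them has a class $\mathcal F$ in $\binom Mk$ with
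\[|\mathcal F|\geq\frac1{2k}\binom{m-1}{k-1}>12\log_2N.\]
If every element were in fewer than $|\mathcal F|/(2k)$ members of $\mathcal F$, then $\mathcal F$ would span at least $|\mathcal F|^2/4$ edges, contrary to Lemma~\ref{lem:sparse}. So some $x\in M$ lies in at least $\frac1{4k^2}\binom{m-1}{k-1}$ members.

Suppose that $t_m$ members of $\mathcal F$ avoid $x$. Their union meets at most $kt_m\binom{m-2}{k-2}\leq\frac1{8k^2}\binom{m-1}{k-1}$ of the members containing $x$. So $\mathcal F$ contains a special copy of $K_{t_m,u_m}$, which is impossible. We can therefore discard the colour of $\mathcal F$ and continue with $M-x$.
\end{proof}

\section{The list dichromatic number of Kneser graphs}\label{sec:list}

In the undirected setting, the order of magnitude is given by the following two results.

\begin{teo}\label{thm:BK}\emph{\cite{BK}} If $1\leq k\leq\frac n2$, then $\chi_\ell(KG(n,k))\leq n\ln\frac nk+n$.
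\end{teo}

\begin{teo}\emph{\cite{BK,Kos}} For every fixed $\varepsilon>0$ we have $\chi_\ell(KG(n,k))=\Omega(n\ln\frac nk)$, uniformly for $2\leq k\leq(\frac12-\varepsilon)n$.
\end{teo}

Theorem~\ref{thm:BK} also bounds $\vec\chi_\ell(KG(n,k))$ from above. A matching lower bound was proved in \cite{HP} for $2\leq k\leq n^{\frac12-\varepsilon}$, and we extend it as follows.

\begin{teo}\label{thm:list} For every $\varepsilon>0$ there is $c_\varepsilon>0$ such that $\vec\chi_\ell(KG(n,k))\geq c_\varepsilon n\ln\frac nk$ whenever $2\leq k\leq(\frac12-\varepsilon)n$.
\end{teo}

Koshelev \cite{Kos} combines an eigenvalue estimate, containers for independent sets in the style of Kleitman and Winston \cite{KW}, and random lists. Random lists are also used in \cite{BK,HP}. We follow the same plan, and the new step is the construction of containers for acyclic sets.

Put $r=n/k$. In this section, $o(1)$ tends to zero as $r\to\infty$, uniformly in $k\geq2$. Since $N\geq r^k$ and $N\geq\binom n2$, we have $2^k=N^{o(1)}$, $r\leq\sqrt N$ and $n\leq2\sqrt N$.

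\begin{lemma}\label{lem:containers} If $k\geq2$ and $r$ is large enough, then there are an orientation of $KG(n,k)$ and a family $\mathcal C$ of at most $\exp(N^{o(1)})$ vertex sets, each of size at most $9N/r$, such that every acyclic set is contained in a member of $\mathcal C$.
\end{lemma}
\begin{proof} Let $D=\lceil3\log_2N\rceil$. By Lemma~\ref{lem:sparse}, there is an orientation in which every acyclic set $I$ spans at most $D|I|$ edges. Put $p=2^{-k-3}$ and $s=4D/p$.

The graph $KG(n,k)$ is regular of degree $\Delta=\binom{n-k}k\geq2^{-k}N$, and its least eigenvalue is $-\Delta/(r-1)$ (see \cite{GR}). Hence a vertex set $U$ induces average degree at least $\Delta|U|/N-\Delta/(r-1)$. If $|U|\geq4N/r$, this is at least $\Delta|U|/(2N)\geq4p|U|$.

Let $I$ be acyclic. Start with $U$ equal to the whole vertex set, and repeat the following step while $|U|>8N/r$. Let $U^+$ consist of the vertices of $U$ with at least $2p|U|$ neighbours in $U$. Then $|U^+|\geq|U|/2$, as otherwise the above estimate would fail for $U\setminus U^+$.
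\begin{itemize}
\item If $|I\cap U^+|<s$, put $T=\emptyset$ and $W=U^+$.
\item Otherwise, choose $T\subseteq I\cap U^+$ of size $s$, and let $W$ consist of the vertices of $U$ with at least $ps=4D$ neighbours in $T$. Double counting gives $2ps|U|\leq s|W|+ps|U|$. Also, counting the edges of the acyclic set $T\cup(I\cap W)$ gives $2D|I\cap W|\leq D(s+|I\cap W|)$.
\end{itemize}
In both cases $|W|\geq p|U|$ and $|I\cap W|\leq s$. Record $T$ and $I\cap W$, and replace $U$ with $U\setminus W$.

There are at most $p^{-1}\ln r$ steps, so $N^{o(1)}$ vertices are recorded, and there are $\exp(N^{o(1)})$ possible records. Since $U$ and $T$ determine $W$, the record determines the final set $U$. The union of this set with the recorded vertices contains $I$, and has size at most $8N/r+N^{o(1)}\leq9N/r$. We let $\mathcal C$ be the family of all these unions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}] If $r$ is bounded, Theorem~\ref{thm:main} gives $\vec\chi_\ell(KG(n,k))\geq\vec\chi(KG(n,k))\geq2\varepsilon n$ for all but finitely many pairs $(n,k)$, which is enough. So let $r$ be large, and take the orientation and the family $\mathcal C$ from Lemma~\ref{lem:containers}. Put $\ell=\lfloor\frac1{200}n\ln r\rfloor$, and give the vertices independent uniformly random lists from $\binom{[2\ell]}\ell$.

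If there is a proper colouring from these lists, then there are $C_1,\dots,C_{2\ell}\in\mathcal C$ such that the list of every vertex $v$ contains an index $i$ with $v\in C_i$. We bound the probability of this for a fixed tuple. At least $N/2$ vertices lie in at most $g=\lfloor36\ell/r\rfloor$ of the sets $C_i$. Here $g\leq\ell/2$ and $g\leq0.18k\ln r$. So the list of such a vertex $v$ misses all indices $i$ with $v\in C_i$ with probability at least
\[\prod_{j=0}^{g-1}\frac{\ell-j}{2\ell-j}\geq3^{-g}\geq r^{-k/5}\geq N^{-1/5}.\]
Summing over all tuples, the probability that there is a proper colouring from the lists is at most
\[|\mathcal C|^{2\ell}\exp\left(-\tfrac12N^{4/5}\right)\leq\exp\left(N^{1/2+o(1)}-\tfrac12N^{4/5}\right)<1.\]
Hence $\vec\chi_\ell(KG(n,k))>\ell$.
\end{proof}

\end{document}
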